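\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\setlist[enumerate]{label=\normalfont(\roman*)}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}

\title[Cohomological flatness: a local formula]{Cohomological flatness in dimension 0: a local formula, with sharp numerical and logarithmic criteria}
\author{Claude}
\date{Autonomous unpublished manuscript}

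\begin{document}
\begin{abstract}
Let $X$ be a regular scheme, proper and flat over a complete local ring $R=H^0(X,\cO_X)$. We compute the ring of functions on the closed fibre from the local rings of $X$ at the maximal points of that fibre. This gives a necessary and sufficient local condition for cohomological flatness in dimension 0, and the method sharpens both criteria of Gabber and Lodh. Their numerical criterion extends, for regular $X$, to bases of any dimension, and over a discrete valuation ring it becomes an optimal bound. In their logarithmic criterion, log smoothness at a single point is enough, and in this form the criterion has a converse for normal crossings models. Finally, log regularity of the base can be dropped for exact morphisms, but not in general.
\end{abstract}
\maketitle

\section{Introduction}
A proper flat morphism $f:X\to T$ of finite presentation is \emph{cohomologically flat} (in dimension 0) if the formation of $f_*\cO_X$ commutes with base change. This is the hypothesis under which Artin \cite{artin} represented the Picard functor by an algebraic space. Raynaud \cite{raynaud} found criteria for it that allow nonreduced fibres, and showed that it can fail for regular curves over a discrete valuation ring. In positive residue characteristic, the best general criteria known to us are the following. The \emph{index} of a scheme of finite type over a field means the least positive degree of a zero-cycle.

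\begin{theorem}[Gabber--Lodh \cite{GL}]\label{GLthm}
A proper flat morphism $f:X\to T$ of locally noetherian schemes is cohomologically flat in each of these cases:
\begin{enumerate}[label=\normalfont(\alph*)]
\item $T$ is the spectrum of a discrete valuation ring, $X$ is integrally closed in its generic fibre, the closed fibre is connected, and the generic fibre has index invertible on $T$;
\item $f$ underlies a log smooth morphism of fs log schemes with log regular target.
\end{enumerate}
\end{theorem}

In characteristic 0 more is known. Koll\'ar and Kov\'acs \cite{KK} prove that all $R^if_*\cO_X$ are locally free for a flat projective morphism of varieties with rational singularities. In general, Theorem \ref{GLthm} leaves three questions open.
\begin{enumerate}[label=\normalfont(\arabic*)]
\item Is there a local condition that is necessary as well as sufficient?
\item What remains of (a) if the index is not invertible, or if $\dim T>1$?
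\item Which of the hypotheses in (b) are needed?
\end{enumerate}

To state our answers, let $(R,\fm,k)$ be a noetherian local ring, $T=\Spec R$, and $t$ the closed point. Call $f:X\to T$ \emph{admissible} if it is proper and flat, $H^0(X,\cO_X)=R$, and at least one of the following holds:
\begin{itemize}
\item[(N)] $R$ is a discrete valuation ring and $X$ is integrally closed in its generic fibre;
\item[(P)] for every $z\in X_t$, the completed strict henselization of $\cO_{X,z}$ is a pure subring of a regular local ring.
\end{itemize}
Condition (P) holds if $X$ is regular or log regular (Lemma \ref{pure}). Case (a) of Theorem \ref{GLthm} reduces to the admissible case by Stein factorization \cite[\S3.4]{GL}.

Write $A^+$ for the absolute integral closure of a domain $A$. Our answer to (1) is a formula.

\begin{theorem}\label{formula}
Assume $R$ is complete and $f$ is admissible, and let $\fa\subset R$ be an $\fm$-primary ideal.
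\begin{enumerate}
\item The set $X(R^+)$ is nonempty. The evaluation map
\[ \kappa:H^0(X,\cO_X/\fa\cO_X)\to R^+/\fa R^+ \]
at a point $x\in X(R^+)$ is injective and independent of $x$.
\item If \textup{(P)} holds, the image of $\kappa$ is $\bigcap_\eta\Lambda_\eta(\fa)$, where $\eta$ runs over the maximal points of $X_t$ and
\[ \Lambda_\eta(\fa):=\bigl(R^+\cap(\cO_{X,\eta}+\fa\cO_{X,\eta}^+)\bigr)/\fa R^+ . \]
In particular, $f$ is cohomologically flat if and only if $\bigcap_\eta\Lambda_\eta(\fm)=k$.
\end{enumerate}
\end{theorem}

For merely normal $X$, the rings $\cO_{X,\eta}$ do not determine cohomological flatness (Remark \ref{cone}). Over a discrete valuation ring, the theorem expresses the torsion of $H^1(X,\cO_X)$ as a kernel in Galois cohomology (Corollary \ref{galois}). The closest earlier result is due to Zimmermann \cite{zimmermann}, who identified this torsion with the first Galois cohomology group of a ring of integers for certain elliptic fibrations.

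The next result answers (2). Let $p$ be the characteristic of $k$.

\begin{theorem}\label{numerical}
Assume $f$ is admissible, and let $\delta$ be the index of its generic fibre.
\begin{enumerate}
\item If $\delta$ is invertible in $R$, then $f$ is cohomologically flat.
\end{enumerate}
Suppose now that $R$ is a discrete valuation ring with uniformizer $\pi$, and let $\cT$ be the torsion submodule of $H^1(X,\cO_X)$.
\begin{enumerate}[resume]
\item $\delta\cT=0$. If $p>0$, then $\dim_kH^0(X_t,\cO_{X_t})\leq p^{v_p(\delta)}$.
\item If $R$ has mixed characteristic, perfect residue field and absolute ramification index $e$, then $\pi^{\lceil e/(p-1)\rceil}\cT=0$. In particular, $p\cT=0$.
\end{enumerate}
Regular relative curves attain the bound in \textup{(ii)} for every prime power, and the exponent in \textup{(iii)} for all $p$ and $e$.
\end{theorem}

For (3), we first show that log smoothness is needed at only one point.

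\begin{theorem}\label{onepoint}
Assume $f$ is admissible and $(T,M_T)$ is log regular. Suppose there are an exact log smooth morphism $(Z,M_Z)\to(T,M_T)$ with $Z_t\neq\emptyset$ and a $T$-morphism of schemes $Z\to X$. Then $f$ is cohomologically flat.

In particular, this is so if, near one point of $X_t$, $f$ underlies a log smooth morphism to $(T,M_T)$.
\end{theorem}

Over a discrete valuation ring, $Z$ may also be the spectrum of a tamely ramified extension. Thus the two cases of Theorem \ref{GLthm} have a common explanation. In this form, the logarithmic criterion has a converse.

\begin{theorem}\label{converse}
Let $R$ be a discrete valuation ring with uniformizer $\pi$ and perfect residue field of characteristic $p>0$. Assume $f$ is admissible, $X$ is regular, and $(X_t)_{\red}$ is a strict normal crossings divisor. Give $X$ and $T$ the log structures defined by $(X_t)_{\red}$ and $t$. The following are equivalent:
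\begin{enumerate}
\item $f$ is log smooth at some point of $X_t$;
\item for every $n$ prime to $p$, the normalization of $X\otimes_RR[\pi^{1/n}]$ is cohomologically flat over $R[\pi^{1/n}]$.
\end{enumerate}
\end{theorem}

Lastly, one would like to delete the hypothesis on the target from Theorem \ref{GLthm} (b). The resulting statement is false, but it holds for exact morphisms.

\begin{theorem}\label{anybase}
Let $f:(X,M_X)\to(T,M_T)$ be a proper log smooth morphism of arbitrary fs log schemes.
\begin{enumerate}
\item If $f$ is exact, the formation of $f_*\cO_X$ commutes with every base change of underlying schemes. So if $f$ is also flat, it is cohomologically flat.
\item In every characteristic there is such an $f$ that is flat but not cohomologically flat, with $T$ the spectrum of a discrete valuation ring and $\overline M_T=\NN^2$.
\end{enumerate}
\end{theorem}

A flat log smooth morphism to a log regular scheme is integral, hence exact \cite[IV, 4.3.5]{ogus}. So (i) contains Theorem \ref{GLthm} (b), and the last assertion of Theorem \ref{onepoint} follows from the first. Exactness is also automatic when the stalks of $\overline M_T$ have rank at most 1 \cite[4.4]{kato1}, so the rank in (ii) is the least possible. The proof of (i) is the Kummer descent of \cite[\S4.1]{GL}, with a computation on charts in place of the use of normality.

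Theorem \ref{formula} is proved in \S\ref{cohflat}. The idea is that a function on the closed fibre becomes constant on a finite covering of $X$. For $\dim R=1$ this is elementary. For $\dim R\geq2$ it rests on vanishing theorems, which in mixed characteristic we take from Bhatt's preprint \cite{bhatt2}. We prove Theorem \ref{numerical} in \S\ref{numericalsection}, and Theorems \ref{onepoint}--\ref{anybase} in \S\ref{logsection}.

\subsection{Conventions}
We keep the notation $R,\fm,k,p,T,t$. If $R$ is a domain, $K$ is its fraction field. If $R$ is a discrete valuation ring, $\pi$ is a uniformizer and valuations are normalized by $v(\pi)=1$. A ring map is \emph{pure} if it is injective after tensoring with any module. For an integral scheme $Y$, $Y^+$ is its normalization in an algebraic closure of its function field. If $Y$ dominates $T$, we take this field to contain a fixed $\overline K$, so that $Y^+$ is a scheme over $T^+=\Spec R^+$.

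Log schemes and their fibre products are fs, and $\overline M=M/\cO^*$. A homomorphism $P\to Q$ of integral monoids is \emph{exact} if $P$ is the preimage of $Q$ in $P^{\gp}$. A morphism of log schemes is \emph{exact} if it is so on all geometric stalks of $\overline M$.

\section{Cohomological flatness}\label{cohflat}

\subsection{Basic properties}
We first collect the consequences of (P).

\begin{lemma}\label{pure}
\begin{enumerate}
\item A local ring $B$ that is a pure subring of a regular ring is pseudo-rational, in particular normal and Cohen--Macaulay, and $B\to B^+$ is pure.
\item A complete log regular local ring is a pure subring of a regular local ring.
\end{enumerate}
\end{lemma}
\begin{proof}
The first assertion of (i) is \cite[Cor.~4.3]{HM}. Let $B\to B'$ be pure with $B'$ regular, and let $B\subset C$ be finite. Then $B'\to C\otimes_BB'$ is finite and surjective on spectra, hence injective. It splits by the direct summand theorem \cite{hochster,andre}. Hence $B\to C$ is pure, and we pass to the limit.

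Part (ii) is known, cf.\ \cite{GR}. By \cite[3.2]{kato2}, the ring is $k[[P]]$ or $C[[P]]/(\theta)$, where $P$ is a sharp fs monoid, $C$ is a Cohen ring, and $\theta$ has constant term $p$. The facets of $P$ give an embedding $P\subset\NN^m$ with $P=\NN^m\cap P^{\gp}$. Discarding the monomials outside $P$ gives a linear retraction from the regular ring $k[[\NN^m]]$ or $C[[\NN^m]]/(\theta)$.
\end{proof}

For the rest of \S\ref{cohflat} and in \S\ref{numericalsection}, $f$ is admissible. Under (P), Lemma \ref{pure} (i) applies to every local ring of $X$, since every point specializes into $X_t$. So $X$ is integral, normal and Cohen--Macaulay, and by flatness so is $T$. The generic fibre is normal and geometrically connected, hence geometrically irreducible.

Admissibility is preserved when $R$ is replaced by its completion or its completed strict henselization. For (N), see \cite[\S3.2]{GL}. For (P), the rings in the condition do not change. Cohomological flatness may be checked after these faithfully flat extensions.

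For an $R$-module $M$, put $F(M)=H^0(X,\cO_X\otimes_RM)$. By faithful flatness, $M\subset F(M)$.

\begin{lemma}\label{functor}
There is a finitely generated torsion $R$-module $Q_0$ with $F(M)/M=\Hom(Q_0,M)$ for all $M$. For any one module $M$ containing a copy of $k$, $f$ is cohomologically flat if and only if $F(M)=M$.
\end{lemma}
\begin{proof}
By \cite[III, 7.7.6]{ega}, $F=\Hom(Q,-)$ with $Q$ finitely generated. The injection $M\to F(M)$ comes from a surjection $Q\to R$, which splits. Let $Q_0$ be its kernel. It is torsion because $F(K)=K$. Cohomological flatness means $Q_0=0$, and a nonzero $Q_0$ surjects onto $k$.
\end{proof}

\begin{lemma}\label{points}
Assume $R$ is complete.
\begin{enumerate}
\item Every open $U\subset X$ meeting $X_t$ has an $R^+$-point.
\item Assume \textup{(P)}. Let $W$ be a normal integral $T^+$-scheme with algebraically closed function field. Every $T$-morphism $W\to X$ lifts to a $T^+$-morphism $W\to X^+$.
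\end{enumerate}
\end{lemma}
\begin{proof}
By \cite[IV, 17.16.2]{ega} and since $R$ is henselian, $U$ has a point in a nonzero finite flat $R$-algebra. Such an algebra maps to $R^+$, whence (i).

The scheme $X\times_TT^+$ is irreducible, being flat over $T^+$ with irreducible generic fibre. So the integral morphism $X^+\to X\times_TT^+$ is surjective. In its pullback to $W$, the reduced closure of a point over the generic point is integral and birational over $W$, hence isomorphic to $W$. This gives (ii).
\end{proof}

\subsection{Discrete valuation rings}
The device of raising a section to a power in the next proof is taken from \cite[\S3.4]{GL}.

\begin{proposition}\label{rigid}
Let $S$ be a discrete valuation ring with uniformizer $\varpi$. Let $W$ be a proper flat $S$-scheme, integrally closed in its generic fibre, with connected closed fibre. If $S\to S'$ is a flat local homomorphism and $x\in W(S')$, then $x^*:H^0(W,\cO_W/\varpi^n)\to S'/\varpi^nS'$ is injective for all $n\geq1$.
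\end{proposition}
\begin{proof}
Let $W_0$ be the reduced closed fibre and $\eta_i$ its maximal points. The rings $\cO_{W,\eta_i}$ are discrete valuation rings, with valuations $v_i$ normalized by $v_i(\varpi)=1$. A local section of $\cO_W[1/\varpi]$ lies in $\cO_W$ if and only if $v_i\geq0$ on it for all $\eta_i$ in its domain \cite[\S\S3.2--3.3]{GL}.

Let $s\neq0$ be a section of $\cO_W/\varpi^n$, and write $\tilde s$ for its local lifts. The numbers $\min(v_i(\tilde s),n)$ depend only on $s$, and their minimum $\lambda$ is less than $n$. Write $\lambda=a/N$ with $a,N\in\NN$. Then $w=\tilde s^N/\varpi^a$ is a local section of $\cO_W$. By the binomial formula, changing $\tilde s$ changes $w$ by a section with all $v_i\geq n-\lambda>0$. So the restrictions of the $w$ to $W_0$ glue. They give a nonzero element of the field $H^0(W_0,\cO_{W_0})$. Hence each $w$ is a unit along $W_0$.

If $x^*\tilde s\in\varpi^nS'$, then the unit $x^*w$ lies in $\varpi^{nN-a}S'$, which is absurd.
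\end{proof}

\subsection{Bases of higher dimension}\label{higher}
Assume here that $R$ is complete of dimension $n$ and that (P) holds. For a quasi-compact separated $T$-scheme $Y$ and an $R$-module $M$, put
\[ \Phi(Y,M)=H^0(R\Gamma(Y,\cO_Y)\otimes^L_RM)=H^0(Y,\cO_Y\otimes_R^LM). \]
This maps naturally to $H^0(Y,\cO_Y\otimes_RM)$, and $\Phi(X,M)=F(M)$ by flatness.

Let $E=H^n_\fm(R)$. It contains a copy of $k$. Since $R$ is Cohen--Macaulay, $R\Gamma_\fm(R)=E[-n]$, and therefore $\Phi(Y,E)=H^n_\fm(R\Gamma(Y,\cO_Y))$.

\begin{proposition}[Bhatt, Bhatt--Lurie]\label{bhatt}
Assume $p>0$. Let $Y$ be an integral scheme, proper and surjective over $T$, and let $M$ be an $R$-module with $M[1/p]=0$. Then $R^+\otimes_RM\to\Phi(Y^+,M)$ is an isomorphism.
\end{proposition}
\begin{proof}
If $K$ has characteristic $p$, there is a finite surjection $Y'\to Y$ such that $H^i(Y,\cO)\to H^i(Y',\cO)$ is zero for $i>0$ \cite[Thm.~1.5]{bhatt1}. If $K$ has characteristic 0, there is one such that $R\Gamma(Y,\cO/p)\to R\Gamma(Y',\cO/p)$ factors through $H^0(Y',\cO)/p$ \cite[Thms.~1.11 and 3.1]{bhatt2}.

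Apply this to all finite coverings of $Y$ by integral schemes and pass to the limit. As $H^0(Y^+,\cO)=R^+$, we find in both cases that $p$ acts invertibly on the cone $C$ of $R^+\to R\Gamma(Y^+,\cO)$. Hence $C\otimes_R^LM=0$.
\end{proof}

For projective morphisms of varieties, the next statement is contained in \cite{KK}.

\begin{proposition}\label{charzero}
If $p=0$, then $f$ is cohomologically flat.
\end{proposition}
\begin{proof}
We use Koll\'ar's torsion-freeness theorem \cite{kollar}, in Murayama's version for $\QQ$-schemes: if $X$ is integral, locally pseudo-rational, and proper and surjective over $T$, then the $R$-modules $H^i(X,\omega_X)$ are torsion-free. (This is \cite[Thm.~A (ii)]{murayama} for the trivial line bundle and a principal divisor.)

By local and Grothendieck duality, $F(E)$ is the Matlis dual of $H^d(X,\omega_X)$, where $d$ is the relative dimension. So $F(E)$ is divisible. By Lemma \ref{functor}, its quotient $F(E)/E$ is killed by a nonzero element of $R$. Hence $F(E)=E$, and Lemma \ref{functor} applies.
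\end{proof}

\subsection{Proof of Theorem \ref{formula}}
By Lemma \ref{points}, $X(R^+)\neq\emptyset$. Let $s\in F(R/\fa)$.

Suppose first that $R$ is a discrete valuation ring, so that (N) holds. Injectivity is Proposition \ref{rigid}. Any two points $x,y\in X(R^+)$ are defined over the ring of integers $S$ of a finite extension $L/K$. Let $W$ be the integral closure of $X_S$ in $(X_L)_{\red}$. It is finite over $X_S$ by excellence, and flat over $S$. Its generic fibre is connected because $H^0(X_L,\cO)=L$. Since $S$ is henselian, its closed fibre is connected too. The points $x,y$ lift to $W(S)$. The section $s-x^*s$ of $\cO_W/\fa\cO_W$ vanishes at $x$, so it is zero by Proposition \ref{rigid}. Hence $y^*s=x^*s$. This proves (i) under (N).

From now on assume (P). We claim that
\begin{equation}\label{constant}
\text{the pullback of $s$ to $H^0(X^+,\cO_{X^+}/\fa\cO_{X^+})$ comes from some $c\in R^+/\fa R^+$.}\tag{$*$}
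\end{equation}
This is trivial if $\dim R=0$. If $\dim R=1$, it holds because $X^+\to X_S$ factors through $W$. If $\dim R\geq2$, it follows from Proposition \ref{bhatt} with $M=R/\fa$, or from Proposition \ref{charzero}.

Any $x\in X(R^+)$ lifts to a section of $X^+\to T^+$ by Lemma \ref{points}. So $x^*s=c$ for all $x$. If $c=0$, then $s=0$ by purity of the maps $\cO_{X,z}\to\cO_{X,z}^+$. This proves (i). Moreover, \eqref{constant} shows that $\kappa(s)\in\Lambda_\eta(\fa)$ for all $\eta$.

Conversely, let $c\in R^+$ represent an element of $\bigcap_\eta\Lambda_\eta(\fa)$. For each $\eta$ there is an $a_\eta\in\cO_{X,\eta}/\fa\cO_{X,\eta}$ with image $c$ in $\cO_{X,\eta}^+/\fa\cO_{X,\eta}^+$. It is unique by purity. We show that the $a_\eta$ come from a global section.

Let $z\in X_t$ and $B=\cO_{X,z}$. Let $\Sigma\subset B$ be the complement of the union of the minimal primes of $\fa B$. The ring $B/\fm B$ is Cohen--Macaulay, and by flatness $B/\fa B$ is a successive extension of copies of it. So the elements of $\Sigma$ are nonzerodivisors on $B/\fa B$. We have
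\[ \Sigma^{-1}(B/\fa B)=\prod_\eta\cO_{X,\eta}/\fa\cO_{X,\eta},\qquad \Sigma^{-1}(B^+/\fa B^+)=\prod_\eta\cO_{X,\eta}^+/\fa\cO_{X,\eta}^+, \]
where the products are over the $\eta$ that specialize to $z$. Hence there are $y\in\Sigma$ and $b\in B$ with $b\equiv yc\pmod{\fa B^+}$. By purity,
\[ b\in(y,\fa)B^+\cap B=(y,\fa)B . \]
Write $b\equiv yb'\pmod{\fa B}$. Then $b'$ maps to $a_\eta$ for every $\eta$ that specializes to $z$. Since $\cO_X/\fa\cO_X$ has no embedded points, these germs glue to a section $s\in F(R/\fa)$.

By \eqref{constant}, a representative in $R^+$ of $\kappa(s)-c$ lies in $\fa\cO_{X,\eta}^+$. It therefore lies in $\fa\cO(U)^+$ for some affine neighbourhood $U$ of $\eta$. By Lemma \ref{points}, $U^+\to T^+$ has a section, so the representative lies in $\fa R^+$. Thus $\kappa(s)=c$. The last assertion of (ii) follows from Lemma \ref{functor}. \qed

\begin{remark}\label{cone}
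Let $Y$ be a regular projective admissible scheme over a complete discrete valuation ring that is not cohomologically flat (see \S\ref{examples}). Let $\cL$ be ample on $Y$. The regular scheme $\mathbb{P}(\cO_Y\oplus\cL)$ is not cohomologically flat. Contracting a section of this bundle gives the projective cone $X$ over $(Y,\cL)$, which is normal. The vertex is a section of $X\to T$, so $X$ is cohomologically flat by Proposition \ref{rigid}. Yet the two schemes have the same local rings at the maximal points of their closed fibres.
\end{remark}

\section{Numerical criteria}\label{numericalsection}

\subsection{Galois cohomology}
If $R$ is a discrete valuation ring, the sequence $0\to R\to K\to K/R\to0$ shows that the torsion submodule of $H^1(X,\cO_X)$ is
\[ \cT=F(K/R)/(K/R). \]
If $R$ is complete, Theorem \ref{formula} gives in the limit an injection $\kappa:F(K/R)\to\overline K/R^+$.

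\begin{corollary}\label{galois}
Assume $R$ is a complete discrete valuation ring. Let $L/K$ be a finite Galois extension with $X(L)\neq\emptyset$, with group $G$ and ring of integers $S$. Then $\cT$ embeds in $H^1(G,S)$. If \textup{(P)} holds, then
\[ \cT\cong\ker\Bigl(H^1(G,S)\to\prod_\eta H^1(G,S_\eta)\Bigr), \]
where $\eta$ runs over the maximal points of $X_t$ and $S_\eta$ is the integral closure of $\cO_{X,\eta}$ in the field $K(X)\otimes_KL$.
\end{corollary}
\begin{proof}
Evaluating at a point of $X(S)=X(L)$ and at its conjugates, we see that $\kappa$ takes values in $(L/S)^G$. Since $H^1(G,L)=0$, we have $(L/S)^G/(K/R)=H^1(G,S)$. This gives the embedding.

Let $c\in L$ represent an element of $(L/S)^G$, and choose $n\geq1$ with $\pi^nc\in S$. The cocycle $\sigma\mapsto\sigma c-c$ is a coboundary in $S_\eta$ if and only if $c\in K(X)+S_\eta$. This is equivalent to $\pi^nc\in\cO_{X,\eta}+\pi^n\cO_{X,\eta}^+$. Now apply Theorem \ref{formula} (ii).
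\end{proof}

\subsection{Proof of Theorem \ref{numerical}}
Extending the base replaces $\delta$ by a divisor, so we may assume $R$ is complete. We begin with the case of a discrete valuation ring.

Let $x$ be a closed point of $X_K$ with residue field $L$, and let $S$ be the ring of integers of $L$. Then $x$ extends to a point of $X(S)$. If $L/K$ is inseparable, $[L:K]$ is zero in $R$. Otherwise, let $s\in F(K/R)$ and $c=x^*s\in L/S$. By Theorem \ref{formula}, $\kappa(s)=\sigma c$ for every $K$-embedding $\sigma:L\to\overline K$. Summing gives
\[ [L:K]\,\kappa(s)=\Tr_{L/K}(c)\in K/R . \]
So $[L:K]$ kills $\cT$ in both cases. Hence $\delta\cT=0$, which also proves (i) over a discrete valuation ring.

For the bound in (ii), we may assume $k$ is separably closed. Choose $x$ with $v_p([L:K])\leq v_p(\delta)$. Write $[L:K]=e_Lf_L$, where $e_L$ is the ramification index and the residue degree $f_L$ is a power of $p$. Filter the subring $F(k)\subset S/\pi S$ by the valuation. The graded pieces are indexed by $j/e_L$ with $0\leq j<e_L$, and each has dimension at most $f_L$.

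Suppose $c\in S$ has valuation $j/e_L<1$ and represents an element of $F(k)$. Choose $\varpi\in R^+$ with $\varpi^{e_L}=\pi$, and write $c=u\varpi^j$ with $u$ a unit of $R^+$. Let $\sigma\in\operatorname{Aut}(\overline K/K)$. By Theorem \ref{formula}, $\sigma c\equiv c\pmod\pi$, so $\sigma c/c$ has residue 1. So does $\sigma u/u$, because the residue field of $R^+$ is purely inseparable over $k$. Hence $(\sigma\varpi/\varpi)^j$ has residue 1. By Eisenstein's criterion, $\sigma\varpi/\varpi$ runs over all $e_L$-th roots of unity. It follows that the prime-to-$p$ part of $e_L$ divides $j$. Therefore
\[ \dim_kF(k)\leq p^{v_p(e_L)}f_L\leq p^{v_p(\delta)} . \]

For (iii), we use the optimal form of the Ax--Sen--Tate theorem (\cite{leborgne}; cf.\ \cite[Thm.~3]{sen}). It states that if $c\in\overline K$ and $v(\sigma c-c)\geq0$ for all $\sigma$, then $v(c-a)\geq-e/(p-1)$ for some $a\in K$. So $\pi^{\lceil e/(p-1)\rceil}$ kills $H^1(G,S)$ for every finite Galois extension, and Corollary \ref{galois} gives (iii).

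It remains to prove (i) under (P) when $n=\dim R\geq2$. By Proposition \ref{charzero} we may assume $p>0$. With the notation of \S\ref{higher}, consider
\[ \kappa_E:F(E)\to\Phi(X^+,E)=R^+\otimes_RE . \]
Its composite with the map to $H^0(X^+,\cO_{X^+}\otimes_RE)$ is injective by purity. So $\kappa_E$ is injective.

Choose a closed point of $X_K$ whose residue field $L$ has degree $d$ prime to $p$. Then $L/K$ is separable. By \cite[I, 5.2.2]{RG}, there is a blow-up $T_1\to T$ in a nonzero ideal such that the strict transform $Y$ of the closure of this point is flat over $T_1$. Being proper, $Y\to T_1$ is then finite locally free of degree $d$.

Each of the $d$ embeddings $\sigma:L\to\overline K$ defines a $T_1$-morphism $T_1^+\to Y$. By Lemma \ref{points}, the composite $T_1^+\to Y\to X$ lifts to a $T^+$-morphism $T_1^+\to X^+$. By Proposition \ref{bhatt}, the induced map
\[ F(E)\to\Phi(Y,E)\overset{\sigma^*}{\to}\Phi(T_1^+,E)=R^+\otimes_RE \]
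is therefore $\kappa_E$, for every $\sigma$. As a map of sheaves on $T_1$, the sum $\sum_\sigma\sigma^*$ is the trace $\cO_Y\to\cO_{T_1}$ followed by the inclusion in $\cO_{T_1^+}$. So $d\kappa_E$ factors through $\Phi(T_1,E)$.

We claim that $E\to\Phi(T_1,E)$ is surjective. Let $C$ be the cone of $R\to R\Gamma(T_1,\cO)$. As $R$ is normal, $H^i(C)=0$ for $i\leq0$. The fibre of $T_1$ over a prime of height $h\geq1$ has dimension less than $h$. So $H^i(C)$ vanishes at all primes of height at most $i$, and its support has dimension less than $n-i$. Hence $H^{n-i}_\fm(H^i(C))=0$ for all $i$. Thus $H^n_\fm(C)=0$, which proves the claim.

It follows that $\kappa_E(dF(E))\subset\kappa_E(E)$. Hence $F(E)=E$, and $f$ is cohomologically flat by Lemma \ref{functor}. The examples below complete the proof. \qed

\subsection{Examples}\label{examples}
We use the classical Godeaux--Serre construction. Let $R$ be a complete discrete valuation ring with $k$ algebraically closed. Let $L/K$ be any finite Galois extension, with group $G$ and ring of integers $S$. By \cite[Prop.~15]{serre}, $G$ acts freely on some smooth projective connected curve over $k$. Lifting the quotient curve, and then the \'etale covering, gives a smooth projective $R$-curve $Z$ with a free $G$-action.

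The diagonal quotient $X=(Z\otimes_RS)/G$ is regular, projective and flat over $R$, and $F(M)=(S\otimes_RM)^G$. So $X$ is admissible and
\[ \cT=H^1(G,S),\qquad H^0(X_t,\cO_{X_t})=(S/\pi S)^G . \]
Since $Z(R)\neq\emptyset$, we have $X(L)\neq\emptyset$, so $\delta$ divides $|G|$.

Take $R=k[[\pi]]$, let $q$ be a power of $p$, and let $S=R[z]$ with $z^q-\pi^{q-1}z=\pi$. The conjugates of $z$ are the $z+a\pi$ with $a\in\mathbb{F}_q$. So $G$ acts trivially on $S/\pi S$, and $\dim_kH^0(X_t,\cO_{X_t})=q$. This forces $\delta=q$, and equality holds in (ii).

Now let $R$ have mixed characteristic. Put $j=\lceil e/(p-1)\rceil$, let $L$ be the Galois closure of $K(\pi^{1/p})$, and let $c=\pi^{(p-1)/p-j}$. For $\sigma\in G$,
\[ v(\sigma c-c)\geq\frac{e}{p-1}+\frac{p-1}{p}-j\geq\frac{p-1}{p}-\frac{p-2}{p-1}>0 . \]
So $c$ defines a class in $H^1(G,S)$. It is not killed by $\pi^{j-1}$, because $\pi^{-1/p}\notin K+S$. Hence the exponent in (iii) is attained.

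\section{Logarithmic criteria}\label{logsection}

\subsection{Kummer coverings}
Let $T=\Spec R$ be strictly local, not necessarily noetherian, with an fs log structure. Choose a chart $P\to M_T$ with $P=\overline M_{T,t}$. For $n\geq1$ put
\[ P^{(n)}=\tfrac1nP,\qquad \Gamma=\tfrac1nP^{\gp}/P^{\gp},\qquad R^{(n)}=R\otimes_{\ZZ[P]}\ZZ[P^{(n)}]. \]
Let $T^{(n)}$ be $\Spec R^{(n)}$ with the log structure given by $P^{(n)}$. For a log scheme $Z$ over $T$, let $q:Z^{(n)}\to Z$ be the fs base change of $T^{(n)}\to T$. It is a finite morphism. The diagonalizable group $\Spec\ZZ[\Gamma]$ acts on $T^{(n)}$ over $T$, hence on $Z^{(n)}$ over $Z$. So $R^{(n)}$ and $q_*\cO_{Z^{(n)}}$ have compatible $\Gamma$-gradings.

\begin{lemma}\label{degreezero}
The part of degree zero of $q_*\cO_{Z^{(n)}}$ is $\cO_Z$.
\end{lemma}
\begin{proof}
This is a standard computation. Locally for the \'etale topology on $Z$, choose an fs chart $P\to Q$. Let $Q^{(n)}$ be the fs pushout of $Q$ and $P^{(n)}$ over $P$. Its group contains $Q^{\gp}$ with quotient $\Gamma$, and this defines the grading of
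\[ q_*\cO_{Z^{(n)}}=\cO_Z\otimes_{\ZZ[Q]}\ZZ[Q^{(n)}]. \]
Every element of $Q^{(n)}$ has a positive multiple in $Q$. As $Q$ is saturated, $Q^{(n)}\cap Q^{\gp}=Q$.
\end{proof}

\begin{lemma}\label{reduced}
Assume $Z\to T$ is quasi-compact, log smooth and exact. There are an $n\geq1$ and an open neighbourhood $U\subset Z$ of $Z_t$ such that $U^{(n)}\to T^{(n)}$ is flat with geometrically reduced fibres.
\end{lemma}
\begin{proof}
Let $z$ be a geometric point of $Z_t$. By \cite[3.5]{kato1}, on an \'etale neighbourhood of $z$ there is an fs chart $P\to Q$ such that $Z\to\Spec(R\otimes_{\ZZ[P]}\ZZ[Q])$ is smooth. Localizing $Q$, we may assume $Q/Q^*=\overline M_{Z,z}$.

Let $Q'$ be a face of $Q$ whose preimage in $P$ is $\{0\}$. Then $\Spec k[Q']$ is a closed subscheme of $\Spec(R\otimes_{\ZZ[P]}\ZZ[Q])$ containing the image of $z$, and $\Spec k[Q'^{\gp}]$ is dense in it. By flatness, $z$ has a generization at which the stalk of $\overline M_Z$ is $Q/Q'$. Hence $P\to Q/Q'$ is exact.

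By \cite[I, 4.7.7]{ogus}, exactness for all such faces means that $P\to Q$ is $\QQ$-integral. For a $\QQ$-integral homomorphism, $P^{(n)}\to Q^{(n)}$ is integral and saturated for all sufficiently divisible $n$ (\cite[A.3.4]{IKN} and \cite[I.5.4]{tsuji}; cf.\ \cite[\S4.1]{GL}). A saturated log smooth morphism is flat with geometrically reduced fibres (\cite[4.5]{kato1}, \cite[II.4.2]{tsuji}). Finitely many such neighbourhoods cover $Z_t$, which proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{onepoint}}
We may assume that $R$ is complete and $k$ is separably closed. By Lemma \ref{reduced}, we may also assume that $Z=\Spec B$ and that $Z^{(n)}=\Spec B'$ is flat over $R'=R^{(n)}$ with geometrically reduced fibres. Its closed fibre is nonempty, since $q$ is surjective by Lemma \ref{degreezero}.

The ring $R'$ is a finite extension of $R$. It is complete, local with residue field $k$, and log regular \cite[\S4.1]{GL}. By Lemma \ref{pure} it is a domain, and an $R$-embedding $R'\subset R^+$ is pure. In particular, $R'/\fm R'\subset R^+/\fm R^+$.

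For an $R'$-module $N$ of finite length, consider the evaluation map
\begin{equation}\label{dense}
B'\otimes_{R'}N\to\prod_{z\in Z^{(n)}(R')}N . \tag{$**$}
\end{equation}
It is injective for $N=k$. Indeed, the closed fibre is reduced, its smooth $k$-points are dense, and they lift to $R'$. Both sides of \eqref{dense} are exact in $N$, so it is injective for all $N$.

Let $s\in H^0(X_t,\cO_{X_t})$, with image $b\in B/\fm B\subset B'/\fm B'$. By Theorem \ref{formula}, $z^*b=\kappa(s)$ for all $z\in Z^{(n)}(R')$. In particular $c:=\kappa(s)$ lies in $R'/\fm R'$. By \eqref{dense}, $b=c$ in $B'/\fm B'$. The map $R'/\fm R'\to B'/\fm B'$ is injective and $\Gamma$-graded, and $b$ has degree zero. So $c$ has degree zero, that is, $c\in k$. As $\kappa$ is injective, $s\in k$. We conclude by Lemma \ref{functor}. \qed

\subsection{Proof of Theorem \ref{converse}}
For $n$ prime to $p$, let $X^{(n)}$ be the fs base change of $X$ to $R[\pi^{1/n}]$. It is log \'etale over $X$, hence log regular. So it is the normalization in the statement, and it is admissible. Condition (i) passes to $X^{(n)}$, so Theorem \ref{onepoint} gives (i) $\Rightarrow$ (ii).

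Assume (i) fails. Let $D_i$ be a component of $D=(X_t)_{\red}$, of multiplicity $d_i$. At its generic point write $\pi=ux^{d_i}$, with $u$ a unit and $x$ a uniformizer. We make two observations, as in \cite[\S\S4.3--4.4]{GL}.

First, $p\mid d_i$. Otherwise, extracting a $d_i$-th root of $u$ gives, \'etale locally, a smooth map to $\Spec R[\pi^{1/d_i}]$, because $k$ is perfect. Then $f$ would be log smooth there.

Second, the residue $\bar u$ is a $p$-th power in $k(D_i)$. Otherwise $\bar u$ is transcendental over $k$ and $k(D_i)$ is separable over $k(\bar u)$. Then $y\mapsto u$ defines a map to $\Spec R[x,y^{\pm1}]/(x^{d_i}y-\pi)$ that is smooth at the generic point of $D_i$. So $\NN\to\NN\oplus\ZZ$, $1\mapsto(d_i,1)$, would be a log smooth chart.

Let $g$ be a local equation of the Cartier divisor $\frac1pX_t$. Then $w=g^p/\pi$ is a unit. By the second observation and the normality of $D_i$, each $w|_{D_i}$ has a unique $p$-th root. These roots agree on the reduced schemes $D_i\cap D_j$. As $D$ has strict normal crossings, they glue to a $p$-th root of $w|_D$. After rescaling $g$ locally, we may thus assume $w\equiv1$ modulo the ideal $I$ of $D$. Two such choices of $g$ differ by a factor in $1+I$, since $D$ is reduced of characteristic $p$.

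Choose $n=1+pm\geq\max_id_i$ and put $\varpi=\pi^{1/n}$. Then $I^n\subset\pi\cO_X$, so $I\cO_{X^{(n)}}\subset\varpi\cO_{X^{(n)}}$ by normality. The functions $h=g/\varpi^m$ satisfy $h^p=w\varpi$. They are therefore regular on $X^{(n)}$, and their classes modulo $\varpi$ glue. The same equation shows that the resulting function on the closed fibre is nilpotent and nonzero. So $X^{(n)}$ is not cohomologically flat. \qed

\subsection{Proof of Theorem \ref{anybase} (i)}
By flat base change, we may assume $T=\Spec R$ is strictly local. Since $f$ is proper, the only open neighbourhood of $X_t$ is $X$. By Lemma \ref{reduced}, for some $n$ the proper, finitely presented morphism $X^{(n)}\to T^{(n)}$ is flat with geometrically reduced fibres. It is therefore cohomologically flat (\cite[III, 7.8.6]{ega} and a limit argument).

Let $A$ be an $R$-algebra. Base change along $R^{(n)}\to R^{(n)}\otimes_RA$ gives an isomorphism
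\[ H^0(X,q_*\cO_{X^{(n)}})\otimes_RA\overset{\sim}{\to} H^0(X,q_*\cO_{X^{(n)}}\otimes_RA) \]
of $\Gamma$-graded modules. By Lemma \ref{degreezero}, its part of degree zero is the base change map $H^0(X,\cO_X)\otimes_RA\to H^0(X_A,\cO_{X_A})$. \qed

\subsection{An example}
We prove Theorem \ref{anybase} (ii). We first construct a proper log smooth scheme over a log point that has a function of nonzero weight for an action of $\mathbb{G}_m$. We then twist it by a line bundle whose sections jump.

Let $k$ be any field. In $\ZZ^3$, with standard basis $e_1,e_2,e_3$, put
\[ v_1=(3,0,1),\qquad v_2=(0,3,1),\qquad w=(2,2,1). \]
The six cones
\[ \langle v_1,v_2,e_3\rangle,\ \langle v_1,v_2,w\rangle,\ \langle v_1,w,e_1\rangle,\ \langle v_2,w,e_2\rangle,\ \langle e_1,e_2,w\rangle,\ \langle e_1,e_2,-e_3\rangle \]
and their faces form a fan with support $\mathbb{R}_{\geq0}^2\times\mathbb{R}$. Indeed, at height 1 the first five cut the quadrant into two triangles, two half-strips and a translated quadrant. Let $Y$ be the associated toric variety over $k$, and let $x,y,z$ be the coordinate characters. The map $(x,y):Y\to\mathbb{A}^2$ is proper, and it is log smooth for the toric log structures. Let $Y_0$ be its fibre over the origin. The group $\mathbb{G}_m$ acts on the log scheme $Y$ over $\mathbb{A}^2$ by scaling $z$.

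\begin{lemma}\label{weight}
The subspace of weight 2 in $H^0(Y_0,\cO_{Y_0})$ is nonzero.
\end{lemma}
\begin{proof}
Let $U$ be the union of the affine charts of the first two cones. It contains the complete curve $C$ corresponding to $\tau=\langle v_1,v_2\rangle$, and $z$ is regular on $U$. The complement $U\setminus C$ is covered by the charts of $\langle v_i,e_3\rangle$ and $\langle v_i,w\rangle$ for $i=1,2$. The orders of $z^2/x$ and $z^2/y$ along the four rays are
\[ \begin{array}{c|rrrr}
 & v_1 & v_2 & e_3 & w\\ \hline
z^2/x & -1 & 2 & 2 & 0\\
z^2/y & 2 & -1 & 2 & 0
\end{array} \]
So $z^2$ lies in the ideal $(x,y)$ on $U\setminus C$. On the chart of $\tau$, it is divisible by neither $x$ nor $y$, so it does not lie in the monomial ideal $(x,y)$. Hence $z^2|_{Y_0\cap U}$ is nonzero and supported on $C$. As $C$ is closed in $Y$, this section extends by zero to $Y_0$.
\end{proof}

Let $A$ be an elliptic curve over $k$, $R=\cO_{A,0}$ and $T=\Spec R$. Let $\cL$ be the line bundle on $A_T$ given by the tautological section minus the zero section. It is trivial on the closed fibre. On the generic fibre it has degree 0 and infinite order.

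Twisting $Y$ by the $\mathbb{G}_m$-torsor of $\cL$ gives a Zariski locally trivial $Y$-bundle over $A_T$. It is proper and log smooth over $T\times\mathbb{A}^2$. Let $X$ be its restriction to $T=T\times\{0\}$, with the induced log structures. Then $\overline M_T=\NN^2$, and $X\to T$ is proper and log smooth. It is flat because $X$ is a $Y_0$-bundle over $A_T$.

With the appropriate sign convention for the torsor, we have, functorially in the $R$-module $M$,
\[ H^0(X,\cO_X\otimes_RM)=\bigoplus_{j\in\ZZ}H^0(Y_0,\cO_{Y_0})_j\otimes_kH^0(A_T,\cL^{j}\otimes_RM). \]
The summand $j=2$ vanishes for $M=R$. By Lemma \ref{weight}, it does not vanish for $M=k$. So $H^0(X,\cO_X)\to H^0(X_t,\cO_{X_t})$ is not surjective, and $X\to T$ is not cohomologically flat. \qed

\begin{thebibliography}{99}
\bibitem{andre} Y. Andr\'e, \emph{La conjecture du facteur direct}, Publ. Math. IH\'ES \textbf{127} (2018), 71--93.
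\bibitem{artin} M. Artin, \emph{Algebraization of formal moduli: I}, Global Analysis, Princeton Univ. Press, 1969, 21--71.
\bibitem{bhatt1} B. Bhatt, \emph{Derived splinters in positive characteristic}, Compos. Math. \textbf{148} (2012), 1757--1786.
\bibitem{bhatt2} B. Bhatt, \emph{Cohen--Macaulayness of absolute integral closures}, arXiv:2008.08070.
\bibitem{GL} O. Gabber and R. Lodh, \emph{Cohomological flatness over discrete valuation rings: numerical and logarithmic criteria}, arXiv:2403.01831.
\bibitem{GR} O. Gabber and L. Ramero, \emph{Foundations for almost ring theory}, arXiv:math/0409584.
\bibitem{ega} A. Grothendieck and J. Dieudonn\'e, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, IV}, Publ. Math. IH\'ES, 1961--1967.
\bibitem{HM} R. Heitmann and L. Ma, \emph{Big Cohen--Macaulay algebras and the vanishing conjecture for maps of Tor in mixed characteristic}, Algebra Number Theory \textbf{12} (2018), 1659--1674.
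\bibitem{hochster} M. Hochster, \emph{Contracted ideals from integral extensions of regular rings}, Nagoya Math. J. \textbf{51} (1973), 25--43.
\bibitem{IKN} L. Illusie, K. Kato and C. Nakayama, \emph{Quasi-unipotent logarithmic Riemann--Hilbert correspondences}, J. Math. Sci. Univ. Tokyo \textbf{12} (2005), 1--66.
\bibitem{kato1} K. Kato, \emph{Logarithmic structures of Fontaine--Illusie}, Algebraic Analysis, Geometry and Number Theory, Johns Hopkins Univ. Press, 1989, 191--224.
\bibitem{kato2} K. Kato, \emph{Toric singularities}, Amer. J. Math. \textbf{116} (1994), 1073--1099.
\bibitem{kollar} J. Koll\'ar, \emph{Higher direct images of dualizing sheaves I}, Ann. of Math. \textbf{123} (1986), 11--42.
\bibitem{KK} J. Koll\'ar and S. J. Kov\'acs, \emph{Higher direct images of dualizing sheaves III}, arXiv:2508.16507.
\bibitem{leborgne} J. Le Borgne, \emph{Optimisation du th\'eor\`eme d'Ax--Sen--Tate et application \`a un calcul de cohomologie galoisienne $p$-adique}, Ann. Inst. Fourier \textbf{60} (2010), 1105--1123.
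\bibitem{murayama} T. Murayama, \emph{Relative vanishing theorems for $\mathbf{Q}$-schemes}, Algebr. Geom. \textbf{12} (2025); arXiv:2101.10397.
\bibitem{ogus} A. Ogus, \emph{Lectures on Logarithmic Algebraic Geometry}, Cambridge Univ. Press, 2018.
\bibitem{raynaud} M. Raynaud, \emph{Sp\'ecialisation du foncteur de Picard}, Publ. Math. IH\'ES \textbf{38} (1970), 27--76.
\bibitem{RG} M. Raynaud and L. Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. \textbf{13} (1971), 1--89.
\bibitem{sen} S. Sen, \emph{On automorphisms of local fields}, Ann. of Math. \textbf{90} (1969), 33--46.
\bibitem{serre} J.-P. Serre, \emph{Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$}, Symposium Internacional de Topolog\'ia Algebraica, Mexico, 1958, 24--53.
\bibitem{tsuji} T. Tsuji, \emph{Saturated morphisms of logarithmic schemes}, Tunis. J. Math. \textbf{1} (2019), 185--220.
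\bibitem{zimmermann} L. Zimmermann, \emph{The torsion in the cohomology of wild elliptic fibers}, arXiv:1909.10891.
\end{thebibliography}

\end{document}
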